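# Unification Predictions for $V_{cb}$, $V_{ub}$ and $\tan\beta$ from Bilinear Triplet Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Georgi–Jarlskog–Nanopoulos texture in the Minimal Supersymmetric Standard Model (MSSM) when a bilinear superpotential term mixes the right-handed down quarks with superheavy colour triplets. The texture is imposed exactly. For one triplet pair the fermion masses fix the size of the mixing, and the CKM matrix depends on only three phases. For any number of pairs we prove a lower bound on $V_{cb}$. Without threshold corrections, the smallest allowed $V_{cb}$ falls from $0.056$ to $0.043$, compared with the measured $0.0419\pm0.0004$. If the lightest down quark does not mix and the usual supersymmetric thresholds are included, twelve parameters describe all thirteen charged fermion observables. The resulting sum rule does not contain the thresholds. It gives $|V_{ub}/V_{cb}|=0.084\pm0.003\pm0.002$, against the measured $0.088\pm0.002$ and the value $0.044$ of the unmixed texture. This solution requires large $\tan\beta$.

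## 1 Introduction

Grand unification relates quark masses to lepton masses, and texture zeros relate mixing angles to mass ratios. The classic ansatz using both ideas [1,2] describes the thirteen charged fermion masses and mixings with seven parameters.

Díaz, Ferrandis and Valle [3] tested two of its relations, $h_b=h_\tau$ and $V_{cb}^2=h_c/h_t$, in the MSSM and with bilinear R-parity violation (BRpV). Allowing a 5% violation, they found solutions only near the top quark fixed point. The large $\tan\beta$ branch was fully recovered only with a 40% violation.

The complete texture has since been excluded [4]. It predicts $|V_{ub}/V_{cb}|=\sqrt{m_u/m_c}=0.044$ and $m_\mu m_d/(m_sm_e)=8.4$. The present values are $0.0882\pm0.0021$ and $10.58\pm0.11$ [5]. Supersymmetric thresholds can change $V_{cb}$ [6] and the quark–lepton mass ratios [7]. With flavour-universal soft terms, however, they change neither of these two numbers, and nor does the running [5,8].

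Mixing with heavy vector-like fermions is a known way to modify such relations. The closest work is that of Branco, Rebelo and Silva-Marcos [9]. They rescued a four-zero quark texture with one heavy down-type singlet, in a numerical example with more parameters than observables. Babu, Bajc and Tavartkiladze [10] used a heavy $5+\bar5$ to correct the masses of minimal SU(5), leaving the CKM matrix free. Bajc and Di Luzio [11] studied an R-parity violating version. It is also known that a large right-handed $s$–$b$ rotation can raise $V_{ub}$ [4,12].

In this paper we apply that mechanism to the six-zero ansatz of ref. [3], where the charged lepton masses determine the size of the mixing. We find that the mixing which corrects the mass relations also has the size needed to correct the quark mixing angles. To our knowledge, the bound on $V_{cb}$, the sum rule for $V_{ub}$ and the resulting agreement of this ansatz with present data are new.

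## 2 Zero Texture Ansätze

At the scale $M_{GUT}$ we take

$$
h_U=\begin{pmatrix}0&C&0\\C&0&B\\0&B&A\end{pmatrix},\quad
h_D=\begin{pmatrix}0&Fe^{i\phi}&0\\Fe^{-i\phi}&E&0\\0&0&D\end{pmatrix},\quad
h_E=\begin{pmatrix}0&F&0\\F&-3E&0\\0&0&D\end{pmatrix},
\tag{1}
$$

with $A,\dots,F$ positive. We write $y_f$ for the physical Yukawa couplings at this scale and $|e_i\rangle$ for the quark doublet basis of eq. (1). The mass states $|q\rangle$ are the unit eigenvectors of $YY^\dagger$, with $Y$ the Yukawa matrix of the light fields, and $V_{qq'}=\langle q|q'\rangle$.

The lepton masses give $D=y_\tau$, $3E=y_\mu-y_e$ and $F^2=y_ey_\mu$. The eigenvalues $-\lambda_1,\lambda_2,\lambda_3$ of $h_D$ therefore satisfy

$$
\lambda_3=y_\tau,\qquad \lambda_2-\lambda_1=\tfrac13(y_\mu-y_e),\qquad \lambda_1\lambda_2=y_ey_\mu .
\tag{2}
$$

Its eigenvectors are

$$
|k_1\rangle=c_0e^{i\phi}|e_1\rangle-s_0|e_2\rangle,\qquad
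|k_2\rangle=s_0e^{i\phi}|e_1\rangle+c_0|e_2\rangle,\qquad
|k_3\rangle=|e_3\rangle,
\tag{3}
$$

where $s_0$ and $c_0$ are the sine and cosine of $\arctan\sqrt{\lambda_1/\lambda_2}$. We define

$$
r_1=\lambda_1/y_d,\qquad r_2=\lambda_2/y_s,\qquad r_3=\lambda_3/y_b .
$$

The unmixed texture requires all three ratios to equal one.

The matrix $h_U$ has eigenvalues $y_u,-y_c,y_t$, which fix $A$, $B$ and $C$. The angle $\theta_U$ between $|t\rangle$ and $|e_3\rangle$ is given by

$$
\cos^2\theta_U=\frac{y_t(y_t+y_u)(y_t-y_c)}{(y_t-y_u)(y_t+y_c)(y_t-y_c+y_u)},
\qquad \tan^2\theta_U\simeq\frac{y_c-y_u}{y_t}.
\tag{4}
$$

Dropping the component $\langle e_1|t\rangle<10^{-5}$, the up-type states are [13]

$$
|t\rangle=\sin\theta_U|e_2\rangle+\cos\theta_U|e_3\rangle,\qquad
|u\rangle=c_u|e_1\rangle+s_u|n\rangle,\qquad
|c\rangle=c_u|n\rangle-s_u|e_1\rangle .
\tag{5}
$$

Here $|n\rangle=\cos\theta_U|e_2\rangle-\sin\theta_U|e_3\rangle$, $t_u\equiv s_u/c_u=\sqrt{y_u/y_c}$ and $s_u^2+c_u^2=1$.

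## 3 Bilinear Triplet Mixing

The BRpV term of ref. [3] mixes a lepton doublet with a Higgs doublet, so it cannot rotate the quarks. We consider its colour triplet analogue,

$$
W_{Bi}=\widehat T_a\left(M_{ab}\widehat{\bar T}_b+\epsilon_{aj}\widehat D_j\right).
\tag{6}
$$

The fields $\bar T_a$ have the gauge quantum numbers of the down antiquarks $D_j$, and $M,\epsilon\sim M_{GUT}$ with $M$ invertible. The new fields are matter fields, so R-parity is conserved.

We assume that $\bar T$ has no coupling to $QH_d$ and that the leptons do not mix. In SU(5), the second condition can be arranged by a choice of couplings of a $5+\bar5$ [10]. It is automatic if the triplets belong to a $50+\overline{50}$ coupled through a $75$, as in the missing partner mechanism [14].

The light fields obey $\bar T=-X^\dagger D$, where $X^\dagger=M^{-1}\epsilon$. Their kinetic matrix is $1+XX^\dagger$. Canonical normalization gives [9,10]

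$$
Y_D=h_D(1+XX^\dagger)^{-1/2},\qquad H\equiv Y_DY_D^\dagger\le K\equiv h_Dh_D^\dagger .
\tag{7}
$$

For one pair, $X$ is a vector $x$, and

$$
H=K-ww^\dagger,\qquad w=h_Dx/\sqrt{1+|x|^2}.
$$

We write $x_j$ and $w_j$ for components along $|k_j\rangle$. The following three results are derived in section 6.

**(i) One pair.** The down quark masses can be reproduced if and only if

$$
y_d\le\lambda_1\le y_s\le\lambda_2\le y_b\le\lambda_3 .
\tag{8}
$$

They then fix the moduli of the mixing parameters and the mass states:

$$
|w_j|^2=\frac{\prod_{q=d,s,b}(\lambda_j^2-y_q^2)}{\prod_{l\ne j}(\lambda_j^2-\lambda_l^2)},
\qquad
|q\rangle\propto\sum_j\frac{w_j}{\lambda_j^2-y_q^2}\,|k_j\rangle .
\tag{9}
$$

Cases of equality in eq. (8) are understood as limits. Only $\phi$ and the two relative phases of the $w_j$ remain free. In particular,

$$
|\langle e_3|q\rangle|^2=\prod_{q'\ne q}\frac{\lambda_3^2-y_{q'}^2}{y_q^2-y_{q'}^2}\;\prod_{j=1,2}\frac{y_q^2-\lambda_j^2}{\lambda_3^2-\lambda_j^2}.
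\tag{10}
$$

We define $\cos^2\theta_D$ as the right hand side of eq. (10) for $q=b$. For hierarchical masses,

$$
\theta_D\simeq\frac{y_s}{y_b}\sqrt{(r_2^2-1)(1-r_3^{-2})},
\tag{11}
$$

and the moduli $|x_j|^2$ are approximately $r_1^2-1$, $\;r_1^2(r_2^2-1)$ and $r_1^2r_2^2(r_3^2-1)$.

**(ii) Any number of pairs.** Suppose $\lambda_2<y_b$, which the data amply satisfy. Then the angle between $|b\rangle$ and $|e_3\rangle$ is at most $\theta_D$, with equality for one pair. Consequently

$$
\sqrt{|V_{cb}|^2+|V_{ub}|^2}\;\ge\;\sin(\theta_U-\theta_D).
\tag{12}
$$

This inequality is exact at $M_{GUT}$, and its right hand side contains only masses.

**(iii) One pair with $x_1=0$.** Here the lightest state does not mix, so $r_1=1$. In the standard CKM phase convention there is a phase $\alpha$ such that

$$
|V_{td}|=s_0\sin\theta_U,
\tag{13}
$$

$$
|c_uV_{us}+s_ue^{i\alpha}V_{cs}|=s_0\cos\theta_D,\qquad
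|c_uV_{ub}+s_ue^{i\alpha}V_{cb}|=s_0\sin\theta_D .
\tag{14}
$$

The first relation in eq. (14) fixes $\alpha$ up to a sign. With $\delta$ the CKM phase, the second becomes the sum rule

$$
\left|\frac{V_{ub}}{V_{cb}}\right|=-t_u\cos(\alpha+\delta)\pm\sqrt{Z^2-t_u^2\sin^2(\alpha+\delta)},
\qquad Z=\frac{s_0\sin\theta_D}{c_u|V_{cb}|}.
\tag{15}
$$

## 4 RGE's and Matching Conditions

We match the Standard Model to the MSSM at $M_{SUSY}=3$ TeV and take $M_{GUT}=2\times10^{16}$ GeV.

For flavour-universal soft terms, the thresholds multiply $m_{d,s}$ by $1+\eta_q$ and $m_b$ by $1+\eta_b$. The MSSM values of $V_{cb}$, $V_{ub}$, $V_{td}$ and $V_{ts}$ are then larger than the Standard Model ones by the factor [5,6]

$$
\kappa=\frac{1+\eta_b}{1+\eta_q}.
$$

A common lepton threshold can be absorbed into $\tan\beta$ and the $\eta$'s.

Let $I_f=\int h_f^2\,d\ln Q/16\pi^2$, integrated from $M_{SUSY}$ to $M_{GUT}$. Let $I_0\simeq0.017$ be the corresponding top integral from $m_Z$ to $M_{SUSY}$. The one-loop RGE's give [13]

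$$
\begin{aligned}
\frac{y_c}{y_t}&=\frac{m_c}{m_t}\,e^{-3I_t-I_b-3I_0/2}, &
\frac{y_s}{y_b}&=\kappa\,\frac{m_s}{m_b}\,e^{-I_t-3I_b+3I_0/2},\\
\frac{y_\mu}{y_\tau}&=\frac{m_\mu}{m_\tau}\,e^{-3I_\tau}, &
V_{cb}&=\kappa\,V_{cb}^0\,e^{-I_t-I_b+3I_0/2}.
\end{aligned}
\tag{16}
$$

The masses and $V_{cb}^0$ on the right are taken at $m_Z$. Mass ratios within the first two families do not change. Neither do $V_{us}$, $\delta$, $V_{ub}/V_{cb}$ and $V_{td}/V_{cb}$, up to relative terms of order $V_{cb}^2$.

We need only rough values of the integrals. At $M_{SUSY}$ we use $\alpha_i^{-1}\simeq(56.1,\,31.3,\,12.5)$ and

$$
h_t\sin\beta\simeq0.80,\qquad (1+\eta_b)h_b\cos\beta\simeq0.0128,\qquad h_\tau\cos\beta\simeq0.0102 .
$$

The running $h_t^2$ equals its initial value times a known gauge factor times $e^{12I_t+2I_b}$, with the integrals taken up to the running scale. For $h_b^2$ and $h_\tau^2$ the exponents are $12I_b+2I_t+2I_\tau$ and $8I_\tau+6I_b$. Integrating the gauge factors gives

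$$
1-e^{-12I_t}=0.93\,a_th_t^2,\qquad
1-e^{-12I_b}=0.94\,a_bh_b^2,\qquad
1-e^{-8I_\tau}=1.09\,a_\tau h_\tau^2 .
\tag{17}
$$

The cross terms are contained in

$$
1\le a_t\le e^{2I_b},\qquad 1\le a_b\le e^{2I_t+2I_\tau},\qquad 1\le a_\tau\le e^{6I_b}.
$$

For $\tan\beta=10$ this gives $I_t=0.077$ and $I_b\simeq I_\tau\simeq0.001$. For $\tan\beta=50$ and $\eta_b=0.1$, it confines $I_t$, $I_b$ and $I_\tau$ to $0.075$–$0.089$, $0.032$–$0.047$ and $0.042$–$0.059$. In that case we adopt $(0.08,\,0.04,\,0.05)$, each with an error of $0.008$.

We take the data from ref. [5]. At $m_Z$,

$$
\frac{m_u}{m_c}=1.978\times10^{-3},\quad
\frac{m_c}{m_t}=3.681\times10^{-3},\quad
\frac{m_s}{m_b}=0.01877,
$$

$$
\frac{m_e}{m_\mu}=4.747\times10^{-3},\quad
\frac{m_\mu}{m_\tau}=0.05887,\quad
\frac{m_d}{m_s}=(10.58\pm0.11)\frac{m_e}{m_\mu},
$$

$$
|V_{us}|=0.2251(8),\quad |V^0_{cb}|=0.04193(41),\quad |V^0_{ub}|=0.00370(8),\quad \delta=1.139(23).
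$$

The first three ratios have errors of about 2.7%, 1.7% and 1.4%. These inputs imply

$$
|V_{td}/V_{cb}|=0.2046,\qquad t_u=0.04447,\qquad s_0=0.19557,
$$

$$
\lambda_1=0.01374\,y_\mu,\qquad \lambda_2=0.34549\,y_\mu .
$$

The two-loop evolution of ref. [5] gives, at $M_{GUT}$,

$$
\frac{y_e}{y_d}=0.410(7)\,(1+\eta_q),\qquad
\frac{y_\mu}{y_s}=4.33(6)\,(1+\eta_q),\qquad
\frac{y_\tau}{y_b}=1.313(13)\,(1+\eta_b),
\tag{18}
$$

where the last value is for $\tan\beta=10$.

## 5 Numerical Results

All numbers below come from direct evaluation of the preceding formulae. Errors are propagated linearly, and most correlations are ignored. Table 1 lists the intermediate values.

**Table 1.** Quantities at $M_{GUT}$.

| | $\tan\beta=10$, no thresholds | $\tan\beta=50$, thresholds, $x_1=0$ |
|---|---|---|
| $y_c/y_t$ | $2.846\times10^{-3}$ | $2.712\times10^{-3}$ |
| $y_s/y_b$ | $0.01778$ | $0.02053$ |
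| $r_1,\ r_2,\ r_3$ | $1.187,\ 1.496,\ 1.313$ | $1,\ 1.263,\ 1.481$ |
| moduli of $x_1,\ x_2,\ x_3$ | $0.64,\ 1.32,\ 1.51$ | $0,\ 0.77,\ 1.38$ |
| $\theta_U$ | $0.05324$ | $0.05198$ |
| $\theta_D$ | $0.01282$ | $0.01168$ |
| $V_{cb}/V_{cb}^0$ | $0.949$ | $1.184$ |

We begin without thresholds, as in ref. [3]. Both models studied there have $\theta_D=0$, and so

$$
|V_{cb}^0|\simeq\sqrt{m_c/m_t}\;e^{-(I_t-I_b)/2-9I_0/4}.
$$

For $\tan\beta=10$ this is $0.056$, which is 34% too large. Integrating the top RGE downward gives $e^{12I_t}\le1+6.4\,h_t^2(M_{GUT})$. Hence $|V_{cb}^0|>0.048$ whenever $h_t^2(M_{GUT})<4\pi$. With present inputs, the 5% solutions of ref. [3] therefore disappear as well.

We now turn on the triplet mixing. All three $r_j$ exceed one, so eq. (8) holds and the three mass relations are corrected with $\epsilon\sim M$. Evolved to $m_Z$, the bound (12) reads

$$
\sqrt{|V^0_{cb}|^2+|V^0_{ub}|^2}\;\ge\;0.0426\pm0.0006 .
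\tag{19}
$$

The measured value is $0.0421\pm0.0004$.

The bound is nearly attained. Eq. (9) gives $|w_1/w_2|=0.02$, so $|b\rangle\simeq|e_3\rangle+\theta_De^{i\psi}|k_2\rangle$ with $\psi$ a free phase. Then $|V_{cb}|\simeq|\theta_U-c_0\theta_De^{i\psi}|$, up to terms of order $10^{-4}$. Its minimum corresponds to

$$
|V_{cb}^0|=0.0429\pm0.0006,
$$

which is $1.3\sigma$ above the measurement. The 34% discrepancy becomes $(2\pm2)\%$. No quark mixing angle was used to determine $\theta_D$.

This does not yet fit the whole CKM matrix. We show in section 6 that one pair without thresholds gives $|V_{td}^0|\gtrsim0.0096$ for these inputs, whereas the data give $0.0086$.

We therefore include the thresholds and set $x_1=0$. At fixed $\tan\beta$ there are twelve parameters: the seven of eq. (1), $|x_2|$, $|x_3|$, their relative phase, $\eta_q$ and $\eta_b$. The thresholds can be eliminated from the sum rule, because eqs. (13) and (16) give, in turn,

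$$
\begin{aligned}
r_2&=\frac{\lambda_2}{\lambda_1}\frac{m_d}{m_s}=1.263, &
|V_{cb}|&=s_0\sin\theta_U\left|\frac{V_{cb}}{V_{td}}\right|=0.04967,\\
\frac{y_s}{y_b}&=\frac{m_s}{m_b}\frac{|V_{cb}|}{|V_{cb}^0|}e^{-2I_b}=0.02053, &
r_3&=r_2\,\frac{y_\mu}{\lambda_2}\,\frac{m_\tau}{m_\mu}\,e^{3I_\tau}\,\frac{y_s}{y_b}=1.481 .
\end{aligned}
\tag{20}
$$

The ratio $|V_{td}/V_{cb}|$ used here is essentially fixed by $V_{us}$ and $\delta$. It moves only from $0.2046$ to $0.2048$ when $|V_{ub}/V_{cb}|$ moves from $0.088$ to $0.084$.

Eqs. (11), (14) and (15) now give $Z=0.0460$ and $\cos\alpha=-0.730$. The choice $\alpha=-136.9^\circ$ leads to $|V_{ub}/V_{cb}|\simeq0.004$, and we discard it. For $\alpha=+136.9^\circ$, the positive root is

$$
\boxed{\;\left|\frac{V_{ub}}{V_{cb}}\right|=0.084\pm0.003\,(\text{inputs})\pm0.002\,(\text{running})\;}
\tag{21}
$$

This is about $1\sigma$ from $0.0882\pm0.0021$. The unmixed texture is about $20\sigma$ away.

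The errors follow mainly from

$$
\Delta\ln Z\simeq3.5\,\Delta\ln\frac{m_d}{m_s}+1.8\,\Delta\ln\frac{m_s}{m_b|V^0_{cb}|}-1.3\,\Delta I_t-4.1\,\Delta I_b+2.5\,\Delta I_\tau ,
$$

together with an error of $0.034$ on $\alpha+\delta$. The dependence on $\tan\beta$ is weak: setting $I_b=I_\tau=0$ changes the result to $0.086$.

To verify that a solution exists, take the second column of Table 1 with $\phi=51.4^\circ$ and $\psi=72.8^\circ$. The explicit matrix in eq. (26) below gives

$$
V_{ud}=0.6026+0.7657i,\qquad V_{cd}=-0.2223-0.0340i,
$$

$$
V_{ub}=(-3.44+2.37i)\times10^{-3},\qquad V_{cb}=(-4.847+1.083i)\times10^{-2}.
$$

At $m_Z$ this corresponds to

$$
|V_{us}|=0.225,\qquad |V^0_{cb}|=0.0419,\qquad |V^0_{ub}|=0.00353,\qquad \delta\simeq65^\circ .
$$

All nine masses take their central values at this point.

Finally, eqs. (16), (18) and (20) determine the thresholds:

$$
\eta_q=-0.16,\qquad \kappa=1.33\,e^{-(I_t-I_b)/2}=1.30,\qquad \eta_b=+0.10 .
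\tag{22}
$$

The last value agrees with the one assumed in section 4.

## 6 Discussion

We first derive result (i). The algebra is that of a rank-one modification of a Hermitian matrix [15]. Since $z-H=(z-K)+ww^\dagger$,

$$
f(z)\equiv\frac{\det(z-H)}{\det(z-K)}=1+\sum_j\frac{|w_j|^2}{z-\lambda_j^2}.
\tag{23}
$$

If $H$ has eigenvalues $y_q^2$, then $f=\prod_q(z-y_q^2)/\prod_j(z-\lambda_j^2)$, and its residues give the first part of eq. (9). Non-negative residues require the cubic $\prod_q(z-y_q^2)$ to have the signs $+,-,+$, or to vanish, at $\lambda_1^2,\lambda_2^2,\lambda_3^2$. This yields eq. (8).

Conversely, assume eq. (8) and define the $|w_j|$ by eq. (9). The two expressions for $f$ then have the same poles, residues and value at infinity, so they coincide. At $z=0$ we obtain

$$
1-|h_D^{-1}w|^2=(r_1r_2r_3)^{-2}>0 .
$$

Thus $w$ comes from the finite vector $x=r_1r_2r_3\,h_D^{-1}w$.

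The eigenvalue equation reads $(K-y_q^2)|q\rangle=w\,(w^\dagger|q\rangle)$, which gives the second part of eq. (9). The squared norm of that sum is

$$
\sum_j\frac{|w_j|^2}{(\lambda_j^2-y_q^2)^2}=-f'(y_q^2)
=\frac{\prod_{q'\ne q}(y_q^2-y_{q'}^2)}{(\lambda_3^2-y_q^2)\prod_{j=1,2}(y_q^2-\lambda_j^2)} .
\tag{24}
$$

Dividing the $j=3$ term by the full sum gives eq. (10).

For result (ii), put $\Omega=K-H\ge0$. If $\Omega_{33}=0$, then $\Omega|e_3\rangle=0$, so $|b\rangle=|e_3\rangle$ and the angle vanishes. Otherwise $y_b<\lambda_3$, and we define

$$
w=\Omega|e_3\rangle/\sqrt{\Omega_{33}},\qquad K'=H+ww^\dagger .
$$

The Cauchy–Schwarz inequality gives $ww^\dagger\le\Omega$, so $K'\le K$. By construction,

$$
K'|e_3\rangle=(H+\Omega)|e_3\rangle=\lambda_3^2|e_3\rangle .
$$

The other two eigenvalues of $K'$ therefore satisfy $\lambda_j'^2\le\lambda_j^2<y_b^2$.

Now $H$ is a rank-one modification of $K'$. Hence eq. (10) holds for $q=b$ with $\lambda_{1,2}$ replaced by $\lambda'_{1,2}$. The function $(y_b^2-z)/(\lambda_3^2-z)$ is positive and decreasing for $z<y_b^2$. It follows that

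$$
|\langle e_3|b\rangle|^2\ge\cos^2\theta_D .
$$

The angle $\arccos|\langle\cdot|\cdot\rangle|$ between rays obeys the triangle inequality. Therefore $\arccos|V_{tb}|\ge\theta_U-\theta_D$, and unitarity gives eq. (12).

For result (iii), $x_1=0$ implies $w_1=0$. Then $|d\rangle=|k_1\rangle$ and $y_d=\lambda_1$, while

$$
|s\rangle=\cos\theta_D|k_2\rangle-e^{-i\psi}\sin\theta_D|e_3\rangle,\qquad
|b\rangle=e^{i\psi}\sin\theta_D|k_2\rangle+\cos\theta_D|e_3\rangle .
\tag{25}
$$

The phase $\psi$ is set by the relative phase of $x_2$ and $x_3$. Taking scalar products with eq. (5), we find

$$
\begin{aligned}
V_{ud}&=c_uc_0e^{i\phi}-s_us_0\cos\theta_U, & V_{ub}&=c_uP+s_uN,\\
V_{cd}&=-s_uc_0e^{i\phi}-c_us_0\cos\theta_U, & V_{cb}&=c_uN-s_uP,\\
V_{td}&=-s_0\sin\theta_U,
\end{aligned}
\tag{26}
$$

where

$$
P=s_0\sin\theta_D\,e^{i(\phi+\psi)},\qquad
N=c_0\cos\theta_U\sin\theta_D\,e^{i\psi}-\sin\theta_U\cos\theta_D .
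$$

The last entry of eq. (26) is eq. (13).

From eq. (5) we also have $\langle e_1|q\rangle=c_uV_{uq}-s_uV_{cq}$. By eq. (25), this has modulus $s_0\cos\theta_D$ for $q=s$ and $s_0\sin\theta_D$ for $q=b$. Passing to the standard convention introduces a single relative phase between the $u$ and $c$ rows, which gives eq. (14). Inserting $V_{ub}=|V_{ub}|e^{-i\delta}$ and solving the quadratic equation gives eq. (15).

Next we explain why thresholds are needed. For general $x$, eq. (5) implies

$$
|V_{td}|\ge\sin\theta_U|\langle e_2|d\rangle|-|\langle e_3|d\rangle| .
$$

Unitarity gives $|\langle e_2|d\rangle|^2\ge|\langle e_1|s\rangle|^2-|\langle e_3|d\rangle|^2$, and

$$
|\langle e_1|s\rangle|\ge c_u|V_{us}|-s_u|V_{cs}|=0.182 .
$$

For the first column of Table 1, eq. (10) gives $|\langle e_3|d\rangle|=5.5\times10^{-4}$. Together these yield the bound $|V_{td}^0|\gtrsim0.0096$ quoted above. Thresholds alone leave $V_{ub}/V_{cb}$ unchanged, so both ingredients are needed.

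We now ask whether the thresholds in eq. (22) can be produced. The dominant loops are [6,16]

$$
\eta_q=\frac{2\alpha_s}{3\pi}\,\mu M_3\,J(m_Q^2,m_D^2,M_3^2)\tan\beta,\qquad
\eta_b-\eta_q=\frac{h_t^2}{16\pi^2}\,\mu A_t\,J(m_Q^2,m_U^2,\mu^2)\tan\beta .
\tag{27}
$$

The loop function is symmetric in its arguments, with

$$
m^2J(m^2,m^2,zm^2)=\frac{1-z+z\ln z}{(1-z)^2}.
$$

For $m_Q=m_U=m$ one has $|\mu|\,mJ\le0.57$. Eq. (22) requires $\eta_b-\eta_q\gtrsim0.23$ outside the fixed point region, where the loop is in any case far too small. If $|A_t|\le3m$, this implies

$$
\tan\beta\gtrsim33 .
\tag{28}
$$

At $\tan\beta=50$, both values in eq. (22) follow from

$$
M_3=m,\qquad |\mu|\simeq2m,\qquad |A_t|\simeq2.2m,\qquad m_D\simeq5.3m,
$$

with $\mu M_3<0$ and $\mu A_t>0$. This example shows only that the loops can have the required size. It omits electroweak gaugino loops, and we have not tested it against the Higgs mass, rare decays or vacuum stability.

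Two further limitations should be stated. The condition $x_1=0$ is a simplifying assumption that we have not derived from a symmetry. Eqs. (21), (22) and (28) depend on it, while results (i) and (ii) do not. We have also neglected loop corrections at $M_{GUT}$ and possible large neutrino Yukawa couplings.

## 7 Conclusions

We have solved the Georgi–Jarlskog–Nanopoulos texture in the presence of a bilinear term that mixes the down antiquarks with heavy triplets. For one pair, the departures from the three quark–lepton mass relations determine the size of this term. For any number of pairs, they bound the rotation of the left-handed bottom quark. Without thresholds, this reduces the discrepancy in $V_{cb}$ from 34% to $(2\pm2)\%$.

With the usual thresholds and mixing in two families, the complete texture agrees with all thirteen observables at about $1\sigma$, using twelve parameters. No violation of the texture at $M_{GUT}$ is needed. The solution lies at large $\tan\beta$, the region which in ref. [3] required a violation of up to 40%. Its sum rule, $|V_{ub}/V_{cb}|=0.084\pm0.003\pm0.002$, can be tested by better determinations of $V_{ub}$, the CKM phase and $m_d/m_s$.
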